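\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\del}{\operatorname{del}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Hc}{\overline{H}}

\title{Almost every graph becomes Tur\'an-good\\ at twice its chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lidick\'y and Murphy conjectured that the number of copies of a graph $H$ in a $K_{r+1}$-free graph is maximized by a complete $r$-partite graph when $r\ge\chi(H)$, and by the Tur\'an graph when $r\ge |V(H)|$. The first conjecture has specially constructed counterexamples, and the second is open. We decide both for almost all graphs and find the point at which the behavior changes. For almost every $H$ on $h$ vertices, the Tur\'an graph is the unique extremal graph of each large order for all $r\ge(1+o(1))h/\log_2h$, while no $r$-partite graph is even asymptotically extremal for $\chi(H)\le r\le(1-o(1))h/\log_2h$. Thus the threshold is $(2+o(1))\chi(H)$. The same is true for random graphs of any fixed density.
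\end{abstract}

\section{Introduction}

We consider finite simple graphs. Write $\nu(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\ex(n,H,F)$ for the largest value of $\nu(H,G)$ over $n$-vertex graphs $G$ with no copy of $F$. The Tur\'an graph $T_r(n)$ is the complete $r$-partite graph of order $n$ whose parts differ in size by at most one. Following Gerbner and Palmer~\cite{GP}, call $H$ \emph{$K_{r+1}$-Tur\'an-good} if $\ex(n,H,K_{r+1})=\nu(H,T_r(n))$ for all large $n$.

Tur\'an's theorem says that an edge has this property, and Zykov~\cite{Zykov} proved it for every clique on at most $r$ vertices. Gy\H{o}ri, Pach, and Simonovits~\cite{GPS} found further examples, well before Alon and Shikhelman~\cite{AS} began the general study of $\ex(n,H,F)$. Lidick\'y and Murphy~\cite{LM} showed that $C_5$ is $K_{r+1}$-Tur\'an-good for all $r\ge3$, and proposed the following picture for an arbitrary graph $H$. We state their conjectures for large $n$.

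\begin{conj}[\cite{LM}]\label{conjA}
If $r\ge\chi(H)$, then some complete $r$-partite graph attains $\ex(n,H,K_{r+1})$.
\end{conj}

\begin{conj}[\cite{LM}]\label{conjB}
If $r\ge|V(H)|$, then $H$ is $K_{r+1}$-Tur\'an-good.
\end{conj}

Grzesik, Gy\H{o}ri, Salia, and Tompkins~\cite{GGST} constructed counterexamples to Conjecture~\ref{conjA}, and more were given by Hng and Mergoni Cecchelli~\cite{HM}. Toward Conjecture~\ref{conjB}, Morrison, Nir, Norin, Rz\k{a}\.zewski, and Wesolek~\cite{MNNRW} proved that $H$ is $K_{r+1}$-Tur\'an-good for $r\ge300|V(H)|^9$. Yang~\cite{Yang} reduced this to a cubic bound, and Wang, Kang, and Zhao~\cite{WKZ} to $r\ge168|E(H)|$. Most recently, a linear bound was obtained.

\begin{thm}[Zhao, Kang, and Wang~\cite{ZKW}]\label{linear}
There is a constant $C$ such that every graph $H$ is $K_{r+1}$-Tur\'an-good for all $r\ge C|V(H)|$.
\end{thm}

Cliques show that Theorem~\ref{linear} has the right order in the worst case. These results do not say at which $r$ the Tur\'an graph takes over for a typical $H$, nor whether the counterexamples to Conjecture~\ref{conjA} are rare. Our main theorem answers both questions. An event holds \emph{with high probability} if its probability tends to $1$ as $h\to\infty$.

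\begin{thm}\label{main}
Fix $p,\varepsilon\in(0,1)$, and let $\ell=\log_{1/(1-p)}h$. With high probability the random graph $H=G(h,p)$ has both of the following properties.
\begin{enumerate}
\item[(i)] For every $r$ with $\omega(H)\le r\le(1-\varepsilon)h/\ell$ and all sufficiently large $n$, every $r$-partite graph $G$ on $n$ vertices satisfies
\[
\nu(H,G)<h^{-\varepsilon^2h/10}\,\ex(n,H,K_{r+1}).
\]
\item[(ii)] For every $r\ge(1+\varepsilon)h/\ell$ and all sufficiently large $n$, the Tur\'an graph $T_r(n)$ is the only $K_{r+1}$-free graph on $n$ vertices with $\ex(n,H,K_{r+1})$ copies of $H$.
\end{enumerate}
\end{thm}

Bollob\'as~\cite{Bol} proved that $\chi(H)=(1+o(1))h/(2\ell)$ with high probability. Taking $p=1/2$ gives the following.

\begin{cor}
Conjecture~\ref{conjA} is false for almost every graph, and Conjecture~\ref{conjB} is true for almost every graph. More precisely, for almost every $H$ the least $r_0$ such that $H$ is $K_{r+1}$-Tur\'an-good for all $r\ge r_0$ is $(2+o(1))\chi(H)$.
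\end{cor}

The location of the threshold has a simple explanation. Adding one more vertex of $H$ to a random $r$-coloring succeeds with probability about $(1-p)^{h/r}$. A host graph can instead reserve a private class of relative size about $1/h$ for that vertex. Since $\omega(H)=O(\log h)$, it can do so for many vertices at almost no cost in clique number. The two options break even when $h/r=\ell$. The work lies in showing that for larger $r$ no host graph gains anything at all by being adapted to $H$.

Section~2 collects the properties of the random graph that we need, and Section~3 proves Theorem~\ref{main}(i). In Section~4 we solve the problem averaged over $H$ and transfer the solution to $H$ itself. This gives a stability lemma in Section~5, from which we deduce Theorem~\ref{main}(ii) in Section~6. The last two steps follow the outline of~\cite{LM}.

\subsection{The Sampling Method}

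A \emph{weighted graph} is a graph $G$ with a probability measure $\mu$ on $V(G)$. Let $t(H,G)$ be the probability that a map $V(H)\to V(G)$ with independent $\mu$-distributed values is a homomorphism. Put $\tau_r=t(H,K_r)$, where $K_r$ has uniform weights.

For $x,y\in V(G)$, let $u(x,y)=0$ if $xy$ is an edge and $u(x,y)=1$ otherwise; in particular $u(x,x)=1$. Given independent samples $x_1,\dots,x_m$ from $\mu$, let $D_m$ be the graph on $\{1,\dots,m\}$ in which distinct $i,j$ are adjacent when $u(x_i,x_j)=1$. If $G$ is complete multipartite, then $D_m$ is a \emph{cluster graph}, that is, a disjoint union of cliques.

Let $q=1-p$, so that the complement $\Hc$ is distributed as $G(h,q)$. Let $D$ be a graph on at most $h$ vertices, padded with isolated vertices to order $h$. An \emph{embedding} of $D$ is a bijection $V(D)\to V(H)$ that sends every edge of $D$ to an edge of $\Hc$. Let $c(D)$ be the proportion of bijections that are embeddings, and put $R(D)=c(D)q^{-e(D)}$. Then $\E_HR(D)=1$, adding edges to $D$ cannot increase $c(D)$, and
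\begin{equation}\label{basic}
t(H,G)=\E\,c(D_h),
\end{equation}
where the expectation is over the sample.

We use the following parameters throughout:
\[
\delta=\varepsilon/10,\qquad \alpha=\delta/100,\qquad d=(1-3\delta)\ell,\qquad L=\lfloor(1-2\delta)\ell\rfloor .
\]
Since $q^\ell=1/h$, we have $q^L=\Theta(h^{2\delta-1})$ and $q^{L-d}=\Theta(h^{-\delta})$. Until Section~6, asymptotic notation refers to $h\to\infty$ and is uniform in everything except $p$ and $\varepsilon$.

Let $a(m,r)=\E\,q^{e(D_m)}$ for a sample from the uniformly weighted $K_r$. Jensen's inequality, applied to the whole sample and to its last point, gives
\begin{equation}\label{jensen}
a(h,r)\ge q^{h^2/(2r)},\qquad a(m-1,r)\le q^{-d}a(m,r)\quad\text{if } m\le h\text{ and } h/r\le d.
\end{equation}

We need two concentration inequalities. If $X$ is a sum of independent random variables with values in $[0,M]$, then Bernstein's inequality gives, for $0<\eta\le1$ and $x>0$,
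\begin{equation}\label{chernoff}
\Pr\bigl(|X-\E X|>\eta\E X+Mx\bigr)\le2\exp(-\eta x/3).
\end{equation}
The second is Talagrand's inequality~\cite{Tal}. Let $\mathcal A,\mathcal B$ be events in a finite product probability space. Suppose that for each $x\in\mathcal A$ there is a nonnegative vector $w$ of Euclidean norm $1$ with $\sum_{i:x_i\ne y_i}w_i\ge s$ for all $y\in\mathcal B$. Then $\Pr(\mathcal A)\Pr(\mathcal B)\le\exp(-s^2/4)$.

\section{Embeddings in a Random Graph}

Call a graph on $h$ vertices \emph{sparse} if its maximum degree is at most $h^{4\alpha}$ and every set of $v$ vertices spans at most $(L+1)v$ edges. We first show that random copies of a sparse graph overlap very little.

\begin{lemma}\label{overlap}
Let $D$ be sparse, let $F$ be a union of at most $s\le h^\alpha$ copies of $D$ on $V(H)$, and let $\sigma:V(D)\to V(H)$ be a uniformly random bijection. With $z=\eu^{1/L}/q$,
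\[
\E\,z^{|E(\sigma(D))\cap E(F)|}\le\exp(O(sL^2)).
\]
Consequently, $\E_HR(D)^s\le\exp(O(s^2L^2))$ for every positive integer $s\le h^\alpha$.
\end{lemma}

\begin{proof}
Consider the edges of $D$ that $\sigma$ maps into $F$, and choose a spanning tree in each nontrivial component that they form. A component of order $v$ has at most $m(v)=\min\{\binom v2,(L+1)v\}$ edges. The probability that $\sigma$ takes prescribed values on $v$ vertices is at most $(\eu/h)^v$. Summing over all collections of vertex-disjoint trees, we see that the expectation is at most $\exp(\sum_{v\ge2}w_v)$, where
\[
w_v=z^{m(v)}(\eu/h)^v\sum_T\hom(T,F)
\]
and $T$ ranges over the subtrees of $D$ of order $v$.

We have $w_2=O(e(D)e(F)/h^2)=O(sL^2)$. Put $\Delta=h^{4\alpha}$. A tree of order $v$ is traversed by a walk of length $2(v-1)$, so there are at most $h\Delta^{2(v-1)}$ choices for $T$. Also $\hom(T,F)\le h(s\Delta)^{v-1}$. Hence
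\[
w_v\le\eu h\,(\eu h^{13\alpha-1})^{v-1}z^{m(v)}.
\]
For $3\le v\le3/\delta+1$ we have $z^{m(v)}=O(1)$, and so $w_v=o(1)$. For larger $v$ we use $z^{L+1}=O(h^{1-2\delta})$ to get $w_v\le h^{2-\delta(v-1)}$. These terms also sum to $o(1)$.

For the last statement, take independent bijections $\sigma_1,\dots,\sigma_s$ and let $k_i$ be the number of edges that $\sigma_i(D)$ shares with $\bigcup_{j<i}\sigma_j(D)$. Then $\E_HR(D)^s=\E\prod_iq^{-k_i}$, and we apply the first statement to one factor at a time.
\end{proof}

Let $\cost(D)$ be the least number of edges whose deletion turns $D$ into a cluster graph with cliques of order at most $2L+1$. Up to isomorphism, at most $h^{3L+2j}$ graphs on $h$ vertices have cost $j$.

\begin{lemma}\label{upper}
With high probability the following hold for all graphs $D$ on $h$ vertices.
\begin{enumerate}
\item[(a)] If $\cost(D)\le h^{5\alpha}$, then $R(D)\le\exp(h^{6\alpha})$.
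\item[(b)] If $D$ is sparse, then $R(D)\le\exp\bigl(h^\alpha L^3+h^{-\alpha}L^2\cost(D)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Markov's inequality and a union bound. For (b), use Lemma~\ref{overlap} with $s=\lfloor h^\alpha\rfloor$. A fixed sparse graph of cost $j$ violates the bound with probability at most $\exp(-h^{2\alpha}-L^2j/2)$. Multiplying by $h^{3L+2j}$ and summing over $j$ gives $o(1)$.
\end{proof}

Next we show that $\tau_r$ is not much smaller than its mean $a(h,r)$. The idea of combining a weak second moment bound with a concentration inequality is due to Frieze~\cite{Frieze}.

\begin{lemma}\label{lower}
With probability $1-h^{-\omega(1)}$, every $r$ with $h/r\le(1-4\delta)\ell$ satisfies $\tau_r\ge a(h,r)\exp(-O(L^6))$.
\end{lemma}

\begin{proof}
If $r>h^2$, then $\tau_r\ge1-\binom h2/r\ge1/2$. So it suffices to treat a single $r\le h^2$. Put $s=2L^4$ and $r'=r-s$, and note that $h/r'\le d$.

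Let $v=2L+2$. By \eqref{jensen}, the colorings with a class of size at least $v$ contribute at most
\[
\binom hv r^{1-v}q^{\binom v2}a(h-v,r)\le hd^{v-1}q^{v(L-d)}a(h,r)=o(a(h,r))
\]
to $a(h,r)$, and the same holds for $r'$. This has two consequences. First, conditioning on the set of vertices that receive the last $s$ colors and using \eqref{jensen}, we get $a(h,r)\le2q^{-dsv}a(h,r')$. Second, there is a graph $D$ of cost $0$ such that
\begin{equation}\label{profile}
\pi q^{e(D)}\ge\tfrac12h^{-3L}a(h,r')\ge a(h,r)\exp(-O(L^6)),
\end{equation}
where $\pi$ is the probability that a sample from the uniformly weighted $K_{r'}$ has $D_h\cong D$.

When $c(D)>0$, let $w_f$ be the proportion of embeddings of $D$ that use the pair $f$. Two independent random embeddings share $\|w\|_2^2$ edges on average. By Jensen's inequality and Lemma~\ref{overlap},
\[
\E_H\bigl[R(D)^2\exp(\|w\|_2^2/L)\bigr]\le\exp(O(L^2)).
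\]
The Paley--Zygmund inequality now gives $\Pr(R(D)\ge1/2)\ge\exp(-O(L^2))$. Moreover, the probability that $R(D)\ge1/2$ and $\|w\|_2>L^2$ is at most $\exp(O(L^2)-L^3)$. So the event $\mathcal A$ that $R(D)\ge1/2$ and $\|w\|_2\le L^2$ has probability at least $\exp(-O(L^2))$.

Let $\mathcal B$ be the event that the bijections sending at most $s$ edges of $D$ to edges of $H$ form a proportion less than $q^{e(D)}/4$. Take $H_1\in\mathcal A$, with its vector $w$, and $H_2\in\mathcal B$. At least half of the embeddings for $H_1$ use more than $s$ pairs on which $H_1$ and $H_2$ differ. Hence these pairs have total $w$-weight at least $L^4\ge L^2\|w\|_2$. Talagrand's inequality gives $\Pr(\mathcal B)\le\exp(O(L^2)-L^4/4)$.

Outside $\mathcal B$, at least $(r')^h\pi q^{e(D)}/4$ colorings of $H$ with $r'$ colors have at most $s$ monochromatic edges. Choose one end of each such edge and give the chosen vertices distinct new colors. The result is a proper $r$-coloring, and it arises from at most $r^s$ of the original colorings. Thus $\tau_r\ge(r'/r)^hr^{-s}\pi q^{e(D)}/4$, and \eqref{profile} finishes the proof.
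\end{proof}

The preceding bounds lose factors that are far too large for an exact result. Certain ratios of embedding counts can be estimated much more accurately. Call a graph $D$ on $h-2$ vertices \emph{typical} if
\[
\cost(D)\le h^{5\alpha},\qquad e(D)\le dh/2,\qquad R(D)\ge\exp(-h^\alpha).
\]
The next proof is a switching argument carried out in a planted model. Planting was used in this way for colorings by Achlioptas and Coja-Oghlan~\cite{AC}.

\begin{lemma}\label{extend}
With high probability the following holds for every typical $D$, all $S_1,S_2\subseteq V(D)$ of size at most $L$, and $u\in\{0,1\}$. Let $D^+$ be obtained by adding vertices $z_1,z_2$ joined to $S_1,S_2$ respectively, and joined to each other exactly when $u=1$. Then
\[
c(D^+)=(1+O(h^{-\alpha}))\,q^{|S_1|+|S_2|+u}c(D).
\]
\end{lemma}

\begin{proof}
Write $x\approx y$ for $x=(1+O(h^{-\alpha}))y$. Fix $S_1$, $S_2$, and a graph $D$ satisfying the first two conditions of typicality, which do not depend on $H$. We regard $z_1,z_2$ as the isolated vertices used to pad $D$.

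At most $dh/L\le(1-\delta+o(1))h$ vertices have degree at least $L$, and all but $o(h)$ vertices lie in components that are cliques. So for some $j\le L$ there are at least $\delta h/(2L^2)$ components isomorphic to $K_j$. Let $J=\lceil2/\delta\rceil+1$ and $N=\lfloor h/L^3\rfloor$. Choose $JN$ such components avoiding $S_1\cup S_2\cup\{z_1,z_2\}$, mark one vertex in each, and split the marked vertices into layers $B_1,\dots,B_J$ of size $N$.

Given an embedding $\sigma$ and a marked vertex $b$, write $x\to b$ if $\sigma(x)$ is adjacent in $\Hc$ to the images of all unmarked vertices in the component of $b$. For $z\in\{z_1,z_2\}$ and $b_i\in B_i$, we call $z\to b_1\to\dots\to b_J$ a \emph{forward chain} and $z\to b_J\to\dots\to b_1$ a \emph{backward chain}. Put $\lambda=Nq^{j-1}$, and note that $\lambda\ge Nq^{L+1}\ge h^\delta$. Call $\sigma$ \emph{balanced} if
\begin{enumerate}
\item for each $z$ and each direction, every vertex of the final layer is the end of $\approx\lambda^J/N$ chains from $z$; and
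\item for each $S\in\{S_1,S_2,S_2\cup\{z_1\}\}$, there are $\approx Nq^{|S|}$ vertices $b\in B_J$ such that $\sigma(b)$ is adjacent in $\Hc$ to all of $\sigma(S)$.
\end{enumerate}

Fix a bijection $\sigma$ and condition on it being an embedding. The pairs between different components remain independent. We apply \eqref{chernoff} with $\eta=h^{-\alpha}$ and $x=h^{\delta/2}$ polynomially many times. This gives the second condition. It also shows that $z$, and each vertex of a nonfinal layer, sends $\approx\lambda$ arrows to the next layer. Expose the arrows one layer at a time, and let $w_i(b)$ be the number of partial chains of length $i$ ending at $b$, divided by $\lambda^i$. Then $\sum_bw_i(b)\approx1$ and $\max w_1\le h^{-\delta}$, and \eqref{chernoff} gives
\[
\Bigl|w_{i+1}(b')-\frac1N\sum_bw_i(b)\Bigr|\le\frac{h^{-\alpha}}N\sum_bw_i(b)+h^{-\delta/2}\max w_i .
\]
By induction $\max w_i\le3/N+h^{-\delta i/2}$. Thus $\max w_{J-1}\le4/N$, and so $w_J(b)\approx1/N$ for all $b$ in the final layer. Hence the conditional probability that $\sigma$ is unbalanced is at most $\exp(-h^{\delta/3})$.

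There are at most $\exp(h^{6\alpha})$ choices for $(D,S_1,S_2)$ up to isomorphism. By Markov's inequality, with high probability the unbalanced embeddings form, for every choice, a proportion at most $q^{e(D)}\exp(-h^{\delta/4})$ of all bijections. If $D$ is typical, they form a proportion at most $\exp(-h^\alpha)$ of all embeddings. Each has at most $h^J$ chains from $z$ in each direction, so they can be neglected in the counts below.

Given an embedding $\sigma$ with a forward chain from $z$, define
\[
\sigma'(b_1)=\sigma(z),\qquad\sigma'(b_{i+1})=\sigma(b_i)\quad(i<J),\qquad\sigma'(z)=\sigma(b_J),
\]
and let $\sigma'=\sigma$ elsewhere. Then $\sigma'$ is an embedding in which the same vertices form a backward chain. This is a bijection between embeddings with a chosen forward chain and embeddings with a chosen backward chain.

Let $M_0$ be the number of embeddings of $D$, and let $M_1$ be the number of those in which the image of $z_1$ is adjacent in $\Hc$ to the images of all vertices of $S_1$. Counting the latter together with a backward chain from $z_1$, and applying the bijection, gives $M_1\lambda^J\approx M_0\lambda^Jq^{|S_1|}$. Switching along a chain from $z_2$ does not move $z_1$, $S_1$, or $S_2$. So the same count within these $M_1$ embeddings shows that $D^+$ has $\approx M_1q^{|S_2|+u}$ embeddings.
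\end{proof}

\section{Proof of Theorem~\ref{main}(i)}

We bound the density of $H$ in $r$-partite graphs from above, and then construct a better host graph.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
If $\omega(H)\le r<\chi(H)$, then $r$-partite graphs contain no copy of $H$, while $H$ itself is $K_{r+1}$-free. So let $r\ge\chi(H)$. With high probability $\omega(H)=O(\log h)$ and $H$ has no independent set of size $3\ell$. Hence $x=h/(r\ell)$ lies in $[1+\varepsilon,3]$.

There are at most $2^h$ cluster graphs on $h$ vertices up to isomorphism, so with high probability all of them have $R(D)\le3^h$. Those with at most $r$ cliques have at least $h^2/(2r)-h/2$ edges. By \eqref{basic}, every complete $r$-partite weighted graph, and hence every $r$-partite one, satisfies
\[
t(H,G)\le h^{-(x/2-o(1))h}.
\]

Let $h'=\lfloor(1-5\delta)\ell r\rfloor$ and $r'=r-\omega(H)$, and let $H'$ be the subgraph induced by the first $h'$ vertices of $H$. With high probability Lemma~\ref{lower} holds for all such subgraphs of order at least $h/7$. Writing $y=(1-5\delta)/x$ and using \eqref{jensen}, we obtain
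\[
t(H',K_{r'})\ge h^{-(xy^2/2+o(1))h}.
\]
Let $G^*$ be the join of $K_{r'}$ and $H-V(H')$, with weight $1/2$ spread uniformly over each of the two. Then $G^*$ is $K_{r+1}$-free. By mapping every vertex outside $H'$ to itself, we get
\[
t(H,G^*)\ge2^{-h}h^{-(h-h')}t(H',K_{r'})\ge h^{-(1-y+xy^2/2+o(1))h}.
\]
Finally,
\[
\frac x2-\Bigl(1-y+\frac{xy^2}2\Bigr)=\frac{(x-1)^2-25\delta^2}{2x}\ge\frac{\varepsilon^2}8 .
\]
Large blow-ups of $G^*$ therefore give the result.
\end{proof}

\section{The Averaged Problem}

From now on $H$ is a fixed graph satisfying the conclusions of Lemmas~\ref{upper}, \ref{lower}, and~\ref{extend}, and $r\ge(1+\varepsilon)h/\ell$. In particular $h/r\le(1-4\delta)\ell$. The goal of this section is to show that typical samples account for nearly all of $\E\,c(D_{h-2})$ whenever $G$ competes with the Tur\'an graph.

We start with a version of Zykov's symmetrization~\cite{Zykov} that tolerates errors.

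\begin{lemma}\label{gap}
There is $\eta=\eta(p)>0$ with the following property. Suppose that a polynomial $P$ attains its maximum over the weightings of $G$ at a weighting with full support. Suppose also that there are $C>0$ and nonzero vectors $g_x$ in an inner product space such that, at this weighting,
\[
\bigl|C\,\partial_x\partial_yP-q^{u(x,y)}\langle g_x,g_y\rangle\bigr|\le\eta\bigl(\|g_x\|^2+\|g_y\|^2\bigr)\qquad\text{for all }x,y\in V(G).
\]
Then $G$ is complete multipartite.
\end{lemma}

\begin{proof}
Otherwise there are an edge $yy'$ and a third vertex $x$ adjacent to neither end. Rescale so that the largest of the norms of $g_x,g_y,g_{y'}$ is $1$. The second derivative of $P$ is nonpositive in every direction with coordinate sum zero. Moving weight from $x$ to $y$ gives $q\|g_y-g_x\|^2\le8\eta$, and the same holds for $y'$. Hence $\langle g_y,g_{y'}\rangle\ge1-O(\sqrt\eta)$. Moving equal weights from $x$ to both $y$ and $y'$ gives
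\[
q\|g_y+g_{y'}-2g_x\|^2+2p\langle g_y,g_{y'}\rangle\le32\eta .
\]
This is impossible for small $\eta$.
\end{proof}

For a fixed $G$, the mean of $t(H,G)$ over $H$ is $\E\,q^{e(D_h)}$. We show that the Tur\'an graph maximizes this quantity even if other graphs are given an exponential bonus. Let $\del(D)$ be the least number of vertices whose deletion leaves a cluster graph.

\begin{lemma}\label{averaged}
There is $\gamma=\gamma(p)\in(0,\log(1/q)]$ such that every $K_{r+1}$-free weighted graph satisfies
\[
\E\bigl[q^{e(D_m)}\eu^{\gamma\del(D_m)}\bigr]\le a(m,r)\qquad\text{for all }m.
\]
\end{lemma}

\begin{proof}
We may assume that $m\ge2$. Choose $\mu$ to maximize the left side $P$, and discard the vertices of weight zero. For functions of a sample of size $m-2$, put
\[
\langle f,f'\rangle=\E\bigl[q^{e(D_{m-2})}\eu^{\gamma\del(D_{m-2})}ff'\bigr],\qquad g_x=\prod_iq^{u(x,x_i)}.
\]
Adding two vertices increases $\del$ by $0$, $1$, or $2$. So $\partial_x\partial_yP/(m(m-1))$ equals $q^{u(x,y)}\langle g_x,g_y\rangle$ times a factor in $[1,\eu^{2\gamma}]$. For small $\gamma$, Lemma~\ref{gap} shows that $G$ is complete multipartite. Thus $\del(D_m)=0$, and we may take $G=K_r$, with some weights possibly zero.

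Condition on the set of sample points that fall on two given vertices, and on the positions of all other points. If the two vertices receive $i$ and $j$ points, then $e(D_m)$ increases with $|i-j|$. This difference is stochastically smallest when the two weights are equal, because the likelihood ratio of any other choice to that one increases with $|i-j|$. Hence equalizing two weights does not decrease $P$, and a maximizer with the least sum of squares is uniform.
\end{proof}

A host graph adapted to $H$ can produce dense graphs $D$ for which $c(D)$ is much larger than $q^{e(D)}$. The next lemma separates off the part of $D$ responsible for this.

\begin{lemma}\label{split}
Every graph $D$ on $h-2$ vertices has a vertex partition $Y\cup T\cup W$ such that each vertex of $T$ has at least $L-1$ neighbors in $T$, and such that
\[
c(D)\le\exp(-\gamma h^{2\alpha}/3)\,b(D)\qquad\text{whenever }\cost(D)>h^{5\alpha},
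\]
where
\[
b(D)=q^{L^2|Y|+(L-2)|T|+e(T,W)+e(W)}\,\eu^{\gamma\del(D[W])}.
\]
\end{lemma}

\begin{proof}
Let $D'$ be a maximal spanning subgraph of $D$ with maximum degree at most $4L^3$ in which every $v$ vertices span at most $Lv$ edges. Let $Y$ be the set of vertices of degree $4L^3$ in $D'$. The sets $A$ spanning exactly $L|A|$ edges of $D'$ are closed under unions, since edge counts are supermodular. Let $T_0$ be the largest one. By maximality, every edge of $D$ outside $D'$ meets $Y$ or lies inside $T_0$.

Obtain $T$ from $D[T_0\setminus Y]$ by repeatedly deleting vertices of degree at most $L-2$, and let $W$ be the complement of $Y\cup T$. Of the $e(T,W)+e(W)$ edges of $D-Y$ not inside $T$, at most $(L-2)(|T_0|-|T|)$ lie inside $T_0$, and the others belong to $D'$. Let $e_Y$ count the edges of $D'$ that meet $Y$ and do not lie inside $T_0$. Then $2L^3|Y|\le e_Y+L|T_0|$, so $e_Y+|T_0|\ge2L^2|Y|$. It follows that
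\begin{align}
e(D')&\ge L|T_0|+e_Y+e(T,W)+e(W)-(L-2)(|T_0|-|T|)\notag\\
&\ge|T_0|+2L^2|Y|+(L-2)|T|+e(T,W)+e(W).\label{edges}
\end{align}

Let $s$ be the smaller of $\lfloor h^{3\alpha}\rfloor$ and the maximum degree of $D-E(D')$. Add to $D'$ a star with $s$ further edges of $D$, and call the resulting sparse graph $D''$. Put $k=|Y|+|T_0|+\del(D[W])$. Outside $Y\cup T_0$ the graphs $D$ and $D'$ agree, and their cliques there have order at most $2L+1$. Thus $\cost(D'')\le4L^3k+s$. By Lemma~\ref{upper}(b), \eqref{edges}, and $q\le\eu^{-\gamma}$,
\[
c(D)\le R(D'')q^{e(D')+s}\le\exp\bigl(h^\alpha L^3-\gamma(k+s)/2\bigr)\,b(D).
\]
If $k+s\le h^{2\alpha}$, then $D$ has maximum degree at most $4L^3+s$, and so $\cost(D)\le k(4L^3+s)\le h^{5\alpha}$. Otherwise the last display gives the required bound.
\end{proof}

Now let $G$ be a $K_{r+1}$-free weighted graph, take a sample of size $h-2$, and write $D=D_{h-2}$. For $x\in V(G)$ define
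\[
S_x=\{i:u(x,x_i)=1\},\qquad g_x=q^{|S_x|},\qquad\Gamma=\sum_x\mu(x)g_x .
\]
Let $Z=\E\,c(D)$. When $Z>0$, the \emph{tilted} expectation of a function $f$ of the sample is $\E^*f=\E[c(D)f]/Z$.

\begin{lemma}\label{typical}
If $t(H,G)\ge\tau_r/2$, then with tilted probability at least $1-\exp(-h^\alpha/3)$ the graph $D$ is typical and $\Gamma\ge q^d/8$.
\end{lemma}

\begin{proof}
Write $a=a(h,r)$. By Lemma~\ref{lower},
\begin{equation}\label{Z}
Z\ge t(H,G)\ge a\exp(-O(L^6)).
\end{equation}

\begin{claim}\label{sumb}
$\E\,b(D)\le h^2a$.
\end{claim}

\begin{proof}
By the minimum degree condition, $D[T]$ has a dominating set $F$ with $|F|\le|T|(1+\log L)/L$; see~\cite[Chapter~1]{AlonSpencer}. We sum over all possibilities for $Y$, $F$, and $T$.

Fix $Y$, $F$, the sizes $j=|T\setminus F|$ and $m=|W|$, and the sample points indexed by $F$. Let $X$ be the set of $x\in V(G)$ with $S_x\cap F\ne\emptyset$, and let $w=\mu(X)$. The points indexed by $T\setminus F$ lie in $X$. Each point indexed by $W$ that lies in $X$ contributes at least one to $e(T,W)$. Apply Lemma~\ref{averaged} to $W$, after multiplying $\mu$ by $q$ on $X$ and dividing by the new total weight $1-pw$. Summed over the choices of $T\setminus F$, the contribution of the factor $q^{e(T,W)+e(W)}\eu^{\gamma\del(D[W])}$ is at most
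\[
\binom{m+j}jw^j(1-pw)^ma(m,r)\le p^{-j}a(m,r)\le p^{-|T|}q^{-d(|Y|+|T|+2)}a .
\]
Here we used the binomial theorem and \eqref{jensen}. There are at most $h^{|Y|}$ choices for $Y$ and $h^{o(|T|)}$ choices for $F$. Therefore
\[
\E\,b(D)\le q^{-2d}a\sum_{i\ge0}\bigl(hq^{L^2-d}\bigr)^i\sum_{i\ge0}\bigl(h^{o(1)}q^{L-d}\bigr)^i\le2q^{-2d}a\le h^2a .\qedhere
\]
\end{proof}

By Lemma~\ref{split}, Claim~\ref{sumb}, and \eqref{Z}, the event $\cost(D)>h^{5\alpha}$ has tilted probability at most $\exp(-h^\alpha)$. By Lemma~\ref{averaged}, the event $R(D)<\exp(-h^\alpha)$ has tilted probability at most $\exp(-h^\alpha)a(h-2,r)/Z\le\exp(-h^\alpha/2)$.

When $\cost(D)\le h^{5\alpha}$, Lemma~\ref{upper}(a) gives $c(D)\le\exp(h^{6\alpha})q^{e(D)}$. So it suffices to show that each of the events $e(D)>dh/2$ and $\Gamma<q^d/8$ contributes at most $a\exp(-\Omega(\sqrt h))$ to $\E\,q^{e(D)}$. For the first event this is immediate, since \eqref{jensen} gives $q^{dh/2}\le h^{-\delta h/2}a$.

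For the second, put $m=h-2$ and $j=\lfloor\sqrt h\rfloor$. Define $\Gamma'$ like $\Gamma$, but using only the first $m-j$ points. Fix a sample with $\Gamma<q^d/8$ and permute it randomly. Any $i$ given points are all among the last $j$ with probability at most $(j/m)^i$. Hence the mean of $\Gamma'$ is at most
\[
\sum_x\mu(x)(q+pj/m)^{|S_x|}\le(1+o(1))\Gamma+h^{-2+o(1)}\le q^d/4,
\]
where we split the sum according to whether $|S_x|\le2\ell$. Thus $\Gamma'\le q^d/2$ for at least half of the permutations. Ignoring the edges among the last $j$ points and using Lemma~\ref{averaged}, we obtain
\begin{align*}
\E\bigl[q^{e(D)}\one(\Gamma<q^d/8)\bigr]&\le2\,\E\bigl[q^{e(D_{m-j})}(\Gamma')^j\one(\Gamma'\le q^d/2)\bigr]\\
&\le2(q^d/2)^ja(m-j,r)\le2^{1-j}h^2a .\qedhere
\end{align*}
\end{proof}

\section{Stability}

In this section we determine the maximum density of $H$ exactly. Regard $t(H,G)$ as a homogeneous polynomial of degree $h$ in the weights, and put
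\[
\Phi_x=\frac{\partial_xt(H,G)}h,\qquad\Phi_{xy}=\frac{\partial_x\partial_yt(H,G)}{h(h-1)} .
\]
Let $\beta(G)$ be the probability that exactly one of the three pairs in a sample of size three is an edge of $G$.

\begin{lemma}[Stability Lemma]\label{stab}
Let $\kappa=\tau_r\eu^{-h}$.
\begin{enumerate}
\item[(a)] The uniform weighting is the only weighting $(\mu_1,\dots,\mu_r)$ of $K_r$ that maximizes the density of $H$. At this weighting the polynomial $Q=(\Phi_2-\Phi_1)/(\mu_1-\mu_2)$ is positive.
\item[(b)] Every $K_{r+1}$-free weighted graph $G$ satisfies $t(H,G)+\kappa\beta(G)\le\tau_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $K_{r+1}$-free graph $G$, and let $\mu$ maximize $P=t(H,G)+\kappa\beta(G)$. We may assume that $P\ge\tau_r$, so that Lemma~\ref{typical} applies. We use the inner product $\langle f,f'\rangle=\E^*[ff']$.

By \eqref{basic}, $\Phi_{xy}=\E\,c(D^+)$, where $D^+$ is formed from $D$ using $S_x$, $S_y$, and $u(x,y)$. If $D$ is typical and both sets have size at most $L$, then Lemma~\ref{extend} estimates $c(D^+)$. If $D$ is typical and one of the sets is larger, then passing to subsets gives $c(D^+)\le2q^L(g_x+g_y+q^L)c(D)$, and in this case also $g_xg_y\le q^L(g_x+g_y)$. For the remaining $D$, whose tilted probability is $o(q^{2L})$, we use $c(D^+)\le c(D)$. Altogether,
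\begin{equation}\label{hessian}
\frac{\Phi_{xy}}Z=(1+O(h^{-\alpha}))\,q^{u(x,y)}\langle g_x,g_y\rangle+O\bigl(q^L(\E^*g_x+\E^*g_y+q^L)\bigr).
\end{equation}

\begin{claim}\label{norm}
If $\mu(x)>0$, then $\|g_x\|=\Omega(q^d)$.
\end{claim}

\begin{proof}
Lemma~\ref{typical} gives $\|\Gamma\|\ge q^d/9$, so $q^L=o(\|\Gamma\|)$. Averaging \eqref{hessian} over both vertices gives $t(H,G)/Z\ge q\|\Gamma\|^2/2$. Averaging over $y$ alone gives
\[
\Phi_x/Z\le2\|g_x\|\,\|\Gamma\|+o(\|\Gamma\|^2).
\]
The derivatives $\partial_xP$ are equal on the support of $\mu$. Since $\beta$ is a cubic form with bounded derivatives, this gives $\Phi_x=t(H,G)+O(\kappa)=(1+o(1))t(H,G)$. Hence $\|g_x\|\ge q\|\Gamma\|/5$.
\end{proof}

It follows that for $x,y$ in the support of $\mu$,
\begin{equation}\label{clean}
\frac{\partial_x\partial_yP}{h(h-1)Z}=q^{u(x,y)}\langle g_x,g_y\rangle+o\bigl(\|g_x\|^2+\|g_y\|^2\bigr).
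\end{equation}
By Lemma~\ref{gap}, the support induces a complete multipartite graph. Then $\beta(G)=0$, and $P$ is the density of $H$ in some weighting of $K_r$. Thus (b) will follow from (a).

For (a), take $G=K_r$ and any maximizer $\mu$. Consider two vertices, named $1$ and $2$, with $\mu_1\ge\mu_2$ and $\mu_1>0$. Optimality gives $\Phi_2\le\Phi_1$. So it suffices to prove that $Q(\mu)>0$, since this forces $\mu_1=\mu_2$.

Fix the sample points outside $\{1,2\}$, and let $c(i,j)=c(j,i)$ be the value of $c$ when these two vertices receive $i$ and $j$ points. Then $\Phi_2-\Phi_1$ is the mean of $c(i,j+1)-c(i+1,j)$ over samples of size $h-1$. For $i\ge j$, pair the terms $(i+1,j)$ and $(j,i+1)$, and use
\[
\mu_1^{i+1}\mu_2^j-\mu_1^j\mu_2^{i+1}=(\mu_1-\mu_2)\mu_1^i\mu_2^j(1+\rho+\dots+\rho^{i-j}),\qquad\rho=\mu_2/\mu_1 .
\]
In terms of a sample of size $h-2$, with $i=|S_1|$ and $j=|S_2|$, this gives
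\[
\frac{Q(\mu)}{h-1}=\E\Bigl[\one(i\ge j)\,\frac{1+\rho+\dots+\rho^{i-j}}{i+1}\,\bigl(c(i+1,j+1)-c(i+2,j)\bigr)\Bigr].
\]
The fraction lies between $1/(i+1)$ and $1$. If $D$ is typical and $j\le i\le L$, then Lemma~\ref{extend} shows that the last factor is at least $\frac p2q^{i+j}c(D)$, because $q^{2i+1}\le q\cdot q^{i+j}$. If $D$ is typical and $i>L$, it is at least $-2q^{2L}c(D)$. It is always at least $-c(D)$. Moreover, exchanging $i$ and $j$ preserves $c(D)$ and $g_1g_2$, and the order $i\ge j$ is the more likely one. Therefore
\begin{equation}\label{Q}
\frac{Q(\mu)}{(h-1)Z}\ge\frac p{4(L+1)}\,\E^*\bigl[\one(i,j\le L)\,g_1g_2\bigr]-3q^{2L}.
\end{equation}

If $\mu_2=0$, then $g_2=1$, and the expectation in \eqref{Q} is at least $\|g_1\|^2-q^{2L}$. If $\mu_2>0$, then optimality gives $\Phi_{11}+\Phi_{22}\le2\Phi_{12}$. By \eqref{clean} we then have $\langle g_1,g_2\rangle\ge\frac q3(\|g_1\|^2+\|g_2\|^2)$, and the indicator reduces this by at most $q^L(\|g_1\|+\|g_2\|)$. In both cases the expectation is $\Omega(q^{2d})$ by Claim~\ref{norm}. Since $Lq^{2L}=o(q^{2d})$, we conclude that $Q(\mu)>0$.
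\end{proof}

\section{Exact Result}

It remains to pass from densities to copies. In this section $H$ and $r$ are fixed and $n\to\infty$. We may assume that $H$ has an edge, and $H$ is $r$-colorable because $\tau_r>0$. We count injective homomorphisms, which differ from copies by a constant factor.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Let $G$ be an extremal graph on $n$ vertices, with uniform weights. Comparison with $T_r(n)$ gives $t(H,G)\ge\tau_r-o(1)$, so $\beta(G)=o(1)$ by Lemma~\ref{stab}(b). The induced removal lemma~\cite{AFKS} says that a graph with $o(n^3)$ triples spanning exactly one edge can be freed of all such triples by changing $o(n^2)$ pairs. The resulting graph is complete multipartite. It has $o(n^{r+1})$ copies of $K_{r+1}$, so its $r$ largest parts cover all but $o(n)$ vertices. By Lemma~\ref{stab}(a) and compactness, each of them has size $n/r+o(n)$. Thus $G$ differs in $o(n^2)$ pairs from a copy of $T_r(n)$, say with parts $V_1,\dots,V_r$.

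\begin{claim}\label{degree}
Every vertex of $G$ has degree at least $(1-1/r-o(1))n$.
\end{claim}

\begin{proof}
Replacing one vertex by a nonadjacent twin of another creates no $K_{r+1}$, and only $O(n^{h-2})$ homomorphisms use both vertices. So by extremality every vertex $v$ is used by at least $(h\tau_r-o(1))n^{h-1}$ injective homomorphisms.

Let $y_i$ be the proportion of $V_i$ adjacent to $v$. The neighborhood of $v$ contains no $K_r$, so $\prod_iy_i=o(1)$, and we may assume that $y_1=o(1)$. The number of injective homomorphisms using $v$ is $(f(y_2,\dots,y_r)+o(1))n^{h-1}$, where
\[
f(y_2,\dots,y_r)=r^{1-h}\sum_{w\in V(H)}\ \sum_{\varphi}\ \prod_{w'\in N_H(w)}y_{\varphi(w')}
\]
and $\varphi$ ranges over the proper $r$-colorings of $H$ with $\varphi(w)=1$. This polynomial has nonnegative coefficients, involves every variable, and satisfies $f(1,\dots,1)=h\tau_r$. Hence $y_i=1-o(1)$ for all $i\ge2$.
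\end{proof}

Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES} proved that a $K_{r+1}$-free graph with minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite. By Claim~\ref{degree} this applies to $G$. The parts have sizes $n_i=n/r+o(n)$, and every vertex misses only $o(n)$ vertices of the other parts. If a pair between two parts were missing, adding it would create a new copy of $H$, found greedily. So $G$ is complete $r$-partite.

The number of injective homomorphisms is now a symmetric polynomial $N(n_1,\dots,n_r)$, whose part of degree $h$ is the density polynomial of $H$ in $K_r$. The difference $N(n_1-1,n_2+1,n_3,\dots)-N(n_1,n_2,n_3,\dots)$ vanishes when $n_1=n_2+1$. So it equals $n_1-n_2-1$ times a polynomial whose top-degree part is $hQ$, that is,
\[
(n_1-n_2-1)\bigl(hQ(1/r,\dots,1/r)+o(1)\bigr)n^{h-2}.
\]
By Lemma~\ref{stab}(a), this is positive if $n_1\ge n_2+2$. Hence the part sizes differ by at most one, and $G=T_r(n)$.
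\end{proof}

\section{Conclusion}

Gerbner and Palmer~\cite{GPcount} showed that $\ex(n,H,F)\le\ex(n,H,K_{\chi(F)})+o(n^h)$. So Theorem~\ref{main}(ii) has the following consequence, in the spirit of the Erd\H{o}s--Stone--Simonovits theorem. For fixed $\varepsilon>0$ and almost every graph $H$, every graph $F$ with $\chi(F)\ge(2+\varepsilon)\chi(H)$ satisfies
\[
\ex(n,H,F)=(1+o(1))\,\nu\bigl(H,T_{\chi(F)-1}(n)\bigr).
\]
By Theorem~\ref{main}(i), the constant $2$ cannot be lowered.

We have not proved Conjecture~\ref{conjB} for every graph. Our argument rests on \eqref{hessian}, which says that the second derivatives of the density come approximately from an inner product. There is no reason for this to hold when $H$ is highly structured.

Below the threshold, the graph $G^*$ of Section~3 contains a large part of $H$ itself. We expect that it is optimal on the logarithmic scale.

\begin{conj}
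Fix $p\in(0,1)$ and $x>1$, and let $r=\lfloor h/(x\ell)\rfloor$. With high probability, the supremum of $t(H,G)$ over all $K_{r+1}$-free graphs $G$ is $h^{-(1-1/(2x)+o(1))h}$.
\end{conj}

\end{document}
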